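\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Hom}{\mathrm{Hom}}
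\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tensor}{\otimes}

\title{A Height-Free Hom Theorem via Theta Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a uniform version of Faltings' Hom theorem for semistable principally
polarized abelian varieties $A$ of unitary signature $(n,1)$ over any number
field. If $E$ is the matching CM elliptic curve, then CM-linear Galois
homomorphisms $E[N]\to A[N]$ are algebraic up to a constant independent of $A$
and $N$, apart from a squarefree factor made of inert primes that divide the
order of a component group. Semistability can be replaced by a weaker
condition. In the appendix we use this to bound Brauer groups, at all primes
simultaneously, in a three-dimensional family of K3 surfaces.
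\end{abstract}

\maketitle

\section{Introduction}

In \cite{Zar85}, Zarhin deduced from the work of Faltings \cite{Fal83} that,
for abelian varieties $A$ and $B$ over a number field $K$, every
Galois-equivariant map $B[\ell]\to A[\ell]$ comes from a homomorphism once the
prime $\ell$ is large. Xie, Yang and Yap have recently found a proof by
equidistribution \cite{XY26}. How large must $\ell$ be? Masser and W\"ustholz
\cite{MW95} gave a bound in terms of the heights of $A$ and $B$. It is expected
that no dependence on the heights is needed. This expectation contains the
Frey--Mazur conjecture, and its counterpart for K3 surfaces is the conjecture
of V\'arilly-Alvarado that Brauer groups are uniformly bounded
\cite{VA17,OSZ21}.

The difficulty is that one has to control the rational points on infinitely
many modular varieties $Y(N)$, one for each level. Our plan is to move all of
these points into a single variety with a large Albanese:
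\[
\begin{tikzcd}[column sep=small]
Y(N_1)\arrow[drr] & Y(N_2)\arrow[dr] & Y(N_3)\arrow[d] & \cdots\arrow[dl] & \\
& & \sM\arrow[rr] & & \mathrm{Alb}(\sM).
\end{tikzcd}
\]

Fix an imaginary quadratic field $F\subseteq\IC$ of odd discriminant $-D$, with
ring of integers $\sO$. Let $K\subseteq\IC$ be a number field containing $F$,
and let $E$ be an elliptic curve over $K$ with $E(\IC)\simeq\IC/\sO$. A
principally polarized abelian variety $A$ over $K$ of dimension $n+1\ge2$ is
\emph{of Picard type} if it carries an action of $\sO$ on which the Rosati
involution is complex conjugation, and $a\in\sO$ acts on $\Lie\,A$ with
eigenvalues $a,\dots,a,\bar a$. Such an $A$ is semistable over
$K_A:=K(A[15],E[15])$. Let $t(A)$ be the product of the distinct primes which
are inert in $F$ and divide the order of the geometric component group of $A$
at some place of $K_A$. For example, $t(A)=1$ if $A$ has potentially good
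reduction everywhere.

\begin{theorem}\label{thm:main}
Fix $K$, $E$, $n$ and a finite set $S$ of places of $K$. There is an integer
$c\ge1$ with the following property. Let $A/K$ be of Picard type and of
dimension $n+1$, and assume that either
\begin{enumerate}[label=\upshape(\alph*)]
\item $A$ is semistable outside $S$, or
\item $A$ is admissible in the sense of Definition~\ref{def:adm}.
\end{enumerate}
Then for every $N\ge1$ the cokernel of
\[
\Hom_{K,\sO}(E,A)\longrightarrow\Hom_{\sO[\Gal_K]}(E[N],A[N])
\]
is killed by $c\cdot t(A)$.
\end{theorem}

In particular, the map is onto for every split prime $N>c$, whatever the height
of $A$. Part (b) covers families with unbounded additive reduction. For a
separable polynomial $f$ of degree six, let $X_f$ be the K3 surface
$y^2=x^3+f(t)^2$, and let $J_f$ be the Jacobian of the curve $s^3=f(t)$. It is
of Picard type for $F=\IQ(\sqrt{-3})$.

\begin{corollary}\label{cor:K3}
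For every number field $K$ there is an integer $c\ge 1$ such that, for every
sextic $f\in K[t]$ whose discriminant lies in $K^{\times6}$, the group
$\Br(X_f)/\Br(K)$ is killed by $c\cdot t(J_f)$. In particular, its part of
order prime to all $\ell\equiv2\bmod3$ has bounded order, and the whole group
has bounded order as long as $t(J_f)$ is bounded.
\end{corollary}

These surfaces are Zariski dense in their three-dimensional moduli space.
Indeed, for any distinct $e_1,\dots,e_6\in K$, put $d=\prod_{i<j}(e_i-e_j)$.
Then $d\prod_i(t-e_i)$ has discriminant $d^{12}$.

The closest earlier results fix either the prime or a finite set of moduli
points. Cadoret and Charles \cite{CC20} bound the $\ell$-primary part of the
Brauer group, for one $\ell$ at a time, in families over a curve; see also
\cite{VAV17}. Orr and Skorobogatov \cite{OS18} treat all primes for K3 surfaces
of CM type. Dimitrov and Ramakrishnan \cite{DR15,DR} use Albanese varieties of
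Picard modular surfaces to study their rational points, and obtain uniformity
in $\ell$-power towers.

We fall short of the full conjectures, even for these families. The factor
$t(A)$ and the hypotheses (a), (b) should be unnecessary, and $c$ should depend
on $K$ only through its degree. Our constant is also ineffective.

\medskip
\noindent\textbf{Notation and conventions.}
Homomorphisms are $\sO$-linear from now on. Put $\delta=\sqrt{-D}$. For $A$ of
Picard type, set $\Lambda_A=H_1(A(\IC),\IZ)$ and $V_A=\Lambda_A\tensor\IQ$. The
Riemann form is $\psi=\mathrm{tr}_{F/\IQ}(h/\delta)$ for a unique hermitian
form $h$, linear in the first variable. We choose signs so that the same recipe
gives a positive form for $E$. Then $h$ is unimodular of signature $(n,1)$.

We always let $\Gal_K$ act on $\Lambda_A/N$ through the identification
$\Lambda_A/N=\Hom(E[N],A[N])$. This action preserves $h$. The lattice
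$L_A:=\Hom_{\bar K}(E,A)$ is saturated in $\Lambda_A$ and positive definite.
The Galois group acts on it through a finite group of order bounded in terms of
$n$. The cokernel in Theorem~\ref{thm:main} embeds in
\[
\rT(A):=(V_A/\Lambda_A)^{\Gal_K}\big/\big(L_A^{\Gal_K}\tensor\IQ/\IZ\big),
\]
so our goal is to bound the exponent of this group.

Since $D$ is odd, $\mathrm{tr}(x)\equiv\mathrm{tr}(x/\delta)\bmod2$ for
$x\in\sO$. Hence $\chi(\lambda):=(-1)^{h(\lambda,\lambda)}$ is a semicharacter
for $\psi$, and it singles out a symmetric theta divisor $\Theta_A$. Let
$A^\circ\subseteq A$ be the abelian subvariety whose homology is the orthogonal
complement of $\{\sigma x-x:x\in L_A,\ \sigma\in\Gal_K\}$. Finally, for a
unimodular hermitian lattice $\Lambda$, the form $h$ is symmetric modulo
$\delta$. The determinant and reduction modulo $\delta$ give a character
\[
\varepsilon:\mathrm U(\Lambda/3D)\longrightarrow
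(\sO/3)^\times\times\mathrm O(\Lambda/\delta)^{\mathrm{ab}}.
\]
The second factor has exponent two, as orthogonal groups over fields of odd
characteristic are generated by reflections.

\begin{definition}\label{def:adm}
We call $A/K$ \emph{admissible} if $\varepsilon$ is trivial on the image of
$\Gal_K$ in $\mathrm U(\Lambda_A/3D)$, and $A^\circ\not\subseteq\Theta_A$.
\end{definition}

Admissibility is preserved when $K$ is enlarged. The following observation lets
us concentrate on part (b).

\begin{lemma}\label{lem:reduction}
\begin{enumerate}[label=\upshape(\roman*)]
\item If $[K':K]=d$, then the kernel of $\rT(A)\to\rT(A_{K'})$ is killed by
$d$, and $t(A_{K'})$ divides $d!\,t(A)$.
\item All $A$ as in Theorem~\ref{thm:main}(a) become admissible over one finite
extension of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the first claim, take traces. For the second, recall that base change
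multiplies the order of a semistable component group by a power of the
ramification index.

(ii) Add to $S$ the places above $3D$ and the bad places of $E$. Outside $S$,
inertia acts unipotently on $\Lambda_A\tensor\IZ_p$ for each $p\mid3D$. It
therefore has determinant one and pro-$p$ image with $p$ odd, so it is killed
by $\varepsilon$. It also acts trivially on $L_A$, where its image is finite.
Thus $\varepsilon$ and $L_A$ cut out an extension of bounded degree unramified
outside $S$. By Hermite's theorem there are finitely many such extensions. Over
their compositum, $\varepsilon$ is trivial and $A^\circ=A$.
\end{proof}

\section{Conceptual remarks}

The proof has two steps, and nothing in this section is used in either.
\begin{enumerate}[label=(\Roman*)]
\item Bound the degrees of the actual homomorphisms $E\to B$, for $B$ of Picard
type.
\item Turn a non-algebraic map $E[N]\to A[N]$ into an actual homomorphism
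$E\to B$ of large degree, where $\dim B=\dim A+3$.
\end{enumerate}

\medskip
\noindent\textbf{From congruences to cycles.}
Step (II) belongs to the tradition of Zarhin's trick. Related conversions of
Brauer classes into discriminants appear in \cite{LMS14,Cha16} over finite
fields, and in \cite{OSZ21} for abelian varieties in general. What matters here
is that the conversion can be made without leaving signature $(\ast,1)$, where
Shimura varieties carry holomorphic one-forms.

\medskip
\noindent\textbf{Finiteness input.}
The Diophantine input for (I) is Faltings' theorem on subvarieties of abelian
varieties \cite{Fal94}. The one-forms come from theta functions, as in the work
of Kazhdan \cite{Kaz77} and Shimura \cite{Shi79}, and combining these two
ingredients is the idea of \cite{DR15}. Usually one pays for the one-forms with
a deep level structure, which a given abelian variety has no reason to possess
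over $K$. However, a $K$-homomorphism $E\to B$ supplies $K$-rational maps
$E[M]\to B$ for every $M$. So in (I) the level is free.

\medskip
\noindent\textbf{The role of equidistribution.}
We must show that many theta forms stay independent on an arbitrary subvariety
of the moduli space. For this we adapt the diagonal trick of Xie and Yang
\cite{XY26}. Multiplying one torsion point by several generic $p$-adic scalars
gives a tuple whose monodromy orbit is nearly equidistributed in a power of a
torus. We can then move all entries but one close to a zero of the derivative
of the theta function.

\medskip
\noindent\textbf{Split versus inert.}
Step (II) takes place in a Heisenberg group, and its center gives an
obstruction. At a split prime the obstruction vanishes identically. At an inert
prime $\ell$ it is a Galois character of order dividing $\ell$. We show that
this character can ramify only where $\ell$ divides the order of a component
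group. This is the origin of $t(A)$.

\section{A toy example}

Here is the simplest case of step (II). Suppose that $L_A=0$, that
$\ell\sO=\fl\bar\fl$ is split, and that $x\in\Lambda_A$ is nonzero and
Galois-invariant modulo $\fl$. We modify the lattice $\Lambda_A\oplus\sO$ of
$A\times E$. At $\fl$ we adjoin the vector $(x,1)/\ell$, and at $\bar\fl$ we
take the dual of the result. The new lattice is unimodular and Galois-stable,
so it defines an abelian variety $B/K$ of Picard type. Its intersection with
$0\oplus F$ is $\bar\fl$. Hence $\Hom_K(E,B)$ is nonzero, but each of its
nonzero elements has norm at least $\ell$. Any bound as in (I) therefore bounds
$\ell$.

\section{Theta forms on the ball}\label{sec:theta}

In this section $\Lambda$ is a unimodular hermitian $\sO$-lattice of signature
$(m,1)$ with $m\ge4$. Put $V=\Lambda\tensor\IQ$ and $g=m+1$, and regard $V_\IR$
as a complex vector space through $F\subseteq\IC$. Let $\IB$ be the ball of
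negative lines in $V_\IR$. A point $z\in\IB$ defines the complex structure
which is $i$ on $z^\perp$ and $-i$ on $z$. It makes $V_\IR/\Lambda$ an abelian
variety $B_z$ of Picard type. Write
\[
\Omega=\ker\varepsilon\subseteq\mathrm U(\Lambda/3D),\qquad
\Gamma^+=\{\gamma\in\mathrm U(\Lambda):\gamma\bmod3D\in\Omega\}.
\]
As $\sO^\times$ injects into $(\sO/3)^\times$, we have
$\Gamma^+\subseteq\mathrm{SU}(\Lambda)$.

\begin{lemma}\label{lem:extend}
If $\Gamma\subseteq\mathrm U(\Lambda)$ is neat and of finite index, every
holomorphic one-form on $\Gamma\backslash\IB$ extends to a smooth projective
compactification.
\end{lemma}

\begin{proof}
This is well known. The boundary of the toroidal compactification is a disjoint
union of abelian varieties $D_j$ of positive dimension, with anti-ample normal
bundles. Fourier--Jacobi coefficients of negative index vanish by Koecher's
principle, so the form has at worst logarithmic poles. Its residues $r_j$ are
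constants, and $\sum r_j[D_j]=0$ in cohomology. Restricting this relation to
$D_j$ gives $r_j=0$.
\end{proof}

Let $\sL$ be the tautological line bundle on $\IB$, with fiber $z$ at $z$. The
Hodge bundle of the family $B_z$ splits under $\sO$ as
$\omega=\omega^+\oplus\sL$, where $\omega^+_z=(V_\IR/z)^*$. Hence there are
$\mathrm{SU}(V_\IR)$-equivariant isomorphisms
\begin{equation}\label{eq:bundles}
\det\omega\simeq\sL^{\tensor2},\qquad \Omega^1_\IB\simeq\omega^+\tensor\sL.
\end{equation}
Choose a symplectic basis of $(\Lambda,\psi)$. It gives a period matrix
$\tau=\tau(z)$ and coordinates $u\in\IC^g$ on $\Lie\,B_z$. Trivialize $\sL$ by
a square root of $du_1\wedge\dots\wedge du_g$. The automorphy factor of $\sL$
is then a square root of the Siegel factor $\det(C\tau+D')$, where $(C,D')$ is
the lower block row of a symplectic matrix. With this square root, the usual
slash operators of weight $1/2$ define a genuine action of $\mathrm{SU}(V)$ on
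functions of $(z,u)$.

Let $\vartheta(\tau,u)$ be the Riemann theta function whose half-integral
characteristic corresponds to $\chi$. Put $\be(x)=e^{2\pi ix}$. For
$v\in V_\IR$ with coordinates $\tau a+b$, where $a,b\in\IR^g$, define the
Heisenberg translate
\[
\vartheta_v(z,u)=\be\big(\tfrac12a^t\tau a+a^tu+\tfrac12a^tb\big)\,
\vartheta(\tau,u+\tau a+b).
\]
The classical transformation laws say that, for $\lambda\in\Lambda$ and
$\gamma\in\mathrm{SU}(\Lambda)$,
\begin{equation}\label{eq:transform}
\vartheta_{v+\lambda}=\chi(\lambda)\,\be\big(\pm\tfrac12\psi(\lambda,v)\big)\,
\vartheta_v,\qquad
\vartheta_{\gamma v}|\gamma=\nu(\gamma)\,\vartheta_v .
\end{equation}
Here $\nu:\mathrm{SU}(\Lambda)\to\mu_8$ is a character independent of $v$, and
the sign depends only on conventions.

\begin{lemma}\label{lem:multiplier}
The character $\nu$ is trivial on $\Gamma^+$.
\end{lemma}

\begin{proof}
We first show that $\nu$ has a congruence kernel. The span $\sS$ of the
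$\vartheta_v$ with $v\in V$ is the space of theta series attached to Schwartz
functions on $\IA_f^g$. It is the irreducible Schr\"odinger representation of
the Heisenberg group of $V\tensor\IA_f$. The slash action of $\mathrm{SU}(V)$
preserves $\sS$ and normalizes the Heisenberg action.

The metaplectic cover splits over unitary groups
(\cite[Prop.~3.1.1]{GR91}, \cite{Kud94}). So there is also a smooth action of
$\mathrm U(V\tensor\IA_f)$ on $\sS$ which normalizes the Heisenberg action in
the same way. By Schur's lemma the two actions of $\mathrm{SU}(V)$ differ by a
character. Since $V$ is indefinite of dimension at least three, it is
isotropic, and so $\mathrm{SU}(V)$ is perfect \cite[Ch.~II]{Die71}. The two
actions therefore agree. The line $\IC\vartheta$ is the unique line of $\sS$ on
which $\Lambda$ acts through $\chi$, so it is stable under
$\mathrm U(\Lambda\tensor\hat\IZ)$. Thus $\nu$ extends to a continuous
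character of $\prod_p\mathrm{SU}(\Lambda\tensor\IZ_p)$. Taking its $2$-primary
part, we may assume that the extension has $2$-power order.

Now use $g\ge5$. If $p\nmid D$, the group $\mathrm{SU}(\Lambda\tensor\IZ_p)$
has no nontrivial continuous character. Indeed, its reduction is the perfect
group $\mathrm{SL}_g(\IF_p)$ or $\mathrm{SU}_g(\IF_p)$, and the graded pieces of
its congruence filtration are copies of the Lie algebra, which has no
coinvariants. If $p\mid D$, consider the preimage in
$\mathrm{SU}(\Lambda\tensor\IZ_p)$ of the commutator subgroup of
$\mathrm O_g(\IF_p)$. It maps onto that subgroup, because reflections lift to
$\mathrm U(\Lambda\tensor\IZ_p)$. It is thus an extension of a perfect group by
a pro-$p$ group with $p$ odd, and has no character of order two. The product of
all these groups contains $\Gamma^+$.
\end{proof}

Let $\eta_v$ be the $\omega^+$-component of $d_u\vartheta_v(z,0)$, tensored
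with our frame of $\sL$. By \eqref{eq:bundles} it is a holomorphic one-form on
$\IB$. The exponential factor in the slash operator has exponent quadratic in
$u$, so it does not affect first derivatives at $u=0$. Hence
$\gamma^*\eta_{\gamma v}=\eta_v$ for $\gamma\in\Gamma^+$.

Fix a principal split prime $\fp\nmid6D$ of $\sO$ above $p$, so that
$F_\fp=\IQ_p$. For $P\in\fp^{-r}\Lambda/\Lambda$, choose a representative
$v\in2\bar\fp^r\fp^{-r}\Lambda$ and put $\eta_P=\eta_v$. Two representatives
differ by some $\lambda\in2\bar\fp^r\Lambda$, for which $\chi(\lambda)=1$ and
$h(\lambda,v)\in4\sO$. By \eqref{eq:transform}, the form $\eta_P$ is well
defined, and
\begin{equation}\label{eq:eta}
\gamma^*\eta_{\gamma P}=\eta_P\qquad(\gamma\in\Gamma^+).
\end{equation}

\begin{lemma}\label{lem:zero}
Let $V_1\subseteq V$ be an $F$-subspace, and let $z\in\IB$ lie in $V_{1,\IR}$.
Let $T_1\subseteq B_z$ be the abelian subvariety defined by $V_1$, and let
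$0\ne\xi\in\Hom_\IC(z,V_{1,\IR}/z)\subseteq T_z\IB$. Then
$v\mapsto|\eta_v(\xi)|$ is a continuous function on $B_z$. On any coset $Q+T_1$
not contained in $\Theta_{B_z}$, it has a zero but is not identically zero.
\end{lemma}

\begin{proof}
Let $s$ be the canonical section of $\sO(\Theta_{B_z})$, and let $\nabla$ be
the Chern connection of a metric with translation-invariant curvature. The
image of $\xi$ is spanned by a vector $w\in\Lie\,T_1$. At the point $\tau a+b$
one has $\nabla_w=\partial_w+2\pi i\,a^tw$. Differentiating the definition of
$\vartheta_v$ thus shows that $|\eta_v(\xi)|$ is a positive constant times
$\|\nabla_ws(v)\|$.

On $Q+T_1$, the smooth section $\nabla_ws$ has a zero, since an ample line
bundle on a positive-dimensional variety is topologically nontrivial. Suppose
it vanishes identically there. As $\nabla_{\bar w}s=0$, we get
$[\nabla_w,\nabla_{\bar w}]s=0$ on the coset. The curvature in the direction
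$w$ is nonzero, so $s$ vanishes on the coset, contrary to assumption.
\end{proof}

\section{The degree theorem}

We start with the version of the diagonal trick that we need. For an
$\sO$-lattice $\Lambda_1$ with $V_1=\Lambda_1\tensor\IQ$, we identify
$(V_1\tensor_FF_\fp)/(\Lambda_1\tensor_\sO\sO_\fp)$ with the $\fp$-power
torsion of the real torus $T_1=V_{1,\IR}/\Lambda_1$.

\begin{lemma}\label{lem:diagonal}
Let $\Pi\subseteq\mathrm{GL}_\sO(\Lambda_1)$ be a group all of whose
finite-index subgroups act irreducibly on $V_1$ over $F$, with no nonzero fixed
vector. Let $0\ne y\in V_1\tensor_FF_\fp$ and $R\ge1$. There are
$\beta_1,\dots,\beta_R\in\IZ_p$ such that every nonempty open subset of $T_1^R$
meets
\[
\big\{(\beta_1\gamma y/p^r,\dots,\beta_R\gamma y/p^r):\gamma\in\Pi\big\}
\]
for all sufficiently large $r$.
\end{lemma}

\begin{proof}
Passing to a subgroup of finite index, assume that the Zariski closure of $\Pi$
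is connected. Let $\bar\Pi$ be the closure of $\Pi$ in
$\mathrm{GL}(\Lambda_1\tensor_\sO\sO_\fp)$, a compact $p$-adic Lie group. A
nonempty open subset of $\bar\Pi$ contains a coset of a finite-index subgroup
of $\Pi$. So a polynomial function which is constant on such a subset is
constant on $\bar\Pi$.

For $\phi\in\Hom_F(V_1,F)$ put $f_\phi(\gamma)=\phi(\gamma y)\in\IQ_p$. The
$\phi$ for which $f_\phi$ is constant form a $\Pi$-stable subspace. It is
proper because $y$ is not fixed, and so it is zero. Hence, for each nonzero
tuple $(\phi_1,\dots,\phi_R)$, the $\beta\in\IQ_p^R$ for which
$f=\sum_a\beta_af_{\phi_a}$ is constant form a proper subspace. Choose
$\beta\in\IZ_p^R$ outside these countably many subspaces.

Each such $f$ is now analytic and nowhere locally constant. Its critical locus
has measure zero, so it pushes Haar measure forward to an absolutely continuous
measure on $\IQ_p$. Let $\be_p$ be the standard character of $\IQ_p$. The
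Riemann--Lebesgue lemma gives
$\int_{\bar\Pi}\be_p(f(\gamma)/p^r)\,d\gamma\to0$. The average of any
nontrivial character of $T_1^R$ over the displayed set is an integral of this
form. By Weyl's criterion the sets equidistribute.
\end{proof}

\begin{theorem}\label{thm:degree}
Fix $K$, $E$ and $m\ge4$. There is an integer $c_1$ such that, for every
admissible $B/K$ of dimension $m+1$, the space $\Hom_K(E,B)\tensor\IQ$ is
spanned over $F$ by homomorphisms $x$ with $h(x,x)\le c_1$.
\end{theorem}

\begin{proof}
Let $b(B)$ be the least $b\ge0$ such that $L_B^{\Gal_K}$ lies in the $F$-span
of the vectors of $L_B$ of norm at most $b$. The sums of the Galois orbits of
these vectors span $L_B^{\Gal_K}\tensor\IQ$, and the orbits have bounded size.
So it suffices to bound $b(B)$. Suppose that $b(B_i)\to\infty$ for a sequence
of admissible $B_i$. Enlarging $K$ does not decrease $b$, so we may do this
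freely, and we pass to subsequences without comment. There are finitely many
unimodular lattices of given rank, so we may choose isometries
$\Lambda\simeq\Lambda_{B_i}$ for a fixed $\Lambda$.

\smallskip
\emph{Step 1: the Zariski closure.}
Let $\sM$ be the fine moduli scheme over $K$ of abelian varieties $B$ of Picard
type with an isometry $\Lambda/3D\simeq\Hom(E[3D],B[3D])$. It is smooth and
quasi-projective, its complex components are neat ball quotients, and $\Omega$
acts on it. The $B_i$ give points $x_i\in\sM(\bar K)$ on the component attached
to $\Lambda$ and the identity level structure. By admissibility,
\begin{equation}\label{eq:orbit}
\sigma x_i\in\Omega x_i\qquad(\sigma\in\Gal_K).
\end{equation}
We may assume that $(x_i)$ is a generic sequence in a geometrically irreducible
subvariety $W$ defined over $K$. If $W$ is a point, the lattices $L_{B_i}$ are
all isometric and $b(B_i)$ is bounded. So $\dim W>0$. We may also assume that
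each $x_i$ lies in the smooth locus $W^{\mathrm{sm}}$, and in no
$\Omega$-translate of $W$ other than $W$.

\smallskip
\emph{Step 2: the fixed part.}
Identify the lattices $\Lambda_{B_i}$ with $\Lambda$ by parallel transport
along paths in $W^{\mathrm{sm}}(\IC)$. Let $\Pi$ be the monodromy group, and
let $V_0\subseteq V$ be the space of vectors with finite $\Pi$-orbit. By the
theorem of the fixed part \cite[4.1.2]{Del71}, $V_0$ is a constant Hodge
substructure on a finite cover of $W^{\mathrm{sm}}$. Being $F$-stable, it
either contains the period line $z$ after tensoring with $\IR$, or is
orthogonal to it. In the first case $z$ would be constant. Hence $V_0$ is
positive definite and $\Lambda\cap V_0\subseteq L_{B_i}$ for all $i$.

Put $V_1=V_0^\perp$. Let $V'\subseteq V_1$ be an $F$-subspace stable under a
finite-index subgroup of $\Pi$. The radical of $V'$ has dimension at most one,
so the subgroup acts on it through $\sO^\times$. It therefore lies in $V_0$,
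and is zero. One of $V'$ and $V'^\perp\cap V_1$ is then positive definite. It
has finite monodromy, and so it is zero too. Thus $V_1$ satisfies the
hypothesis of Lemma~\ref{lem:diagonal}.

We claim that $V_0$ is Galois-stable in $L_{B_i}\tensor\IQ$. Write
$\sigma x_i=\gamma x_i$ with $\gamma\in\Omega$. Then $x_i\in\gamma^{-1}W$, so
$\gamma W=W$. Thus $\gamma^{-1}\sigma$ is a semilinear automorphism of
$W^{\mathrm{sm}}_{\bar K}$ fixing $x_i$. It lifts to the universal family, and
acts on the fiber $B_i$ as $\sigma$. It normalizes the geometric $p$-adic
monodromy group. Hence it preserves $V_0\tensor\IQ_p$, the space of vectors
with finite orbit under that group. This proves the claim.

\smallskip
\emph{Step 3: rational level structures.}
As $b(B_i)\to\infty$, we may assume that $L_{B_i}^{\Gal_K}\not\subseteq V_0$.
By the claim, there is a primitive vector $y_i\in L_{B_i}^{\Gal_K}\cap V_1$. We
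may assume that $y_i$ converges in $\Lambda\tensor_\sO\sO_\fp$, necessarily to
some $y\ne0$. Since $\Lambda\cap V_0$ has finitely many isometries, we may also
assume that $V_2:=V_0\cap(L_{B_i}^{\Gal_K}\tensor\IQ)$ is independent of $i$.

Let $z$ be the period line of $B_1$, and let $T_1,T_2\subseteq B_z$ be the
abelian subvarieties defined by $V_1,V_2$. The complement of $V_2$ in $V_0$ is
spanned by vectors $\sigma x-x$, so $B_1^\circ\subseteq T_1+T_2$. By
admissibility $T_1+T_2\not\subseteq\Theta_{B_z}$. The $\fp$-power torsion is
dense in $T_2$, so it contains a point $Q$ with
$Q+T_1\not\subseteq\Theta_{B_z}$.

Take $R=m+1$. Let $\Pi'\subseteq\Pi$ be the pointwise stabilizer of $V_0$, and
apply Lemma~\ref{lem:diagonal} to $\Pi'$ and $y$. For large $r$ put
\[
P_a=Q+\beta_ay/p^r\in\fp^{-r}\Lambda/\Lambda\qquad(1\le a\le R).
\]
Let $\xi\ne0$ be a tangent vector to $W$ at $x_1$. Period lines along $W$ are
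orthogonal to $V_0$, so $\xi\in\Hom_\IC(z,V_{1,\IR}/z)$. By
Lemma~\ref{lem:zero} there are $v_0,v_1\in Q+T_1$ with $|\eta_{v_0}(\xi)|=0$
and $|\eta_{v_1}(\xi)|>0$. Once $r$ is large, we can find
$\gamma_1,\dots,\gamma_R\in\Pi'$ such that $\gamma_aP_b$ is as close as we like
to $v_1$ when $a=b$, and to $v_0$ when $a\ne b$. Fix $r$ and the $\gamma_a$ so
that the matrix
\begin{equation}\label{eq:matrix}
\big(\eta_{\gamma_aP_b}(\xi)\big)_{a,b}
\end{equation}
is strictly diagonally dominant, and hence invertible.

\smallskip
\emph{Step 4: the Albanese.}
Let $\sM'\to\sM$ be the finite \'etale cover parametrizing $R$-tuples of
homomorphisms $E[\fp^r]\to B$. Using a generator of $\fp$, we view its fibers
as $(\fp^{-r}\Lambda_B/\Lambda_B)^R$. Let $W'$ be the connected component of
the preimage of $W^{\mathrm{sm}}_{\bar K}$ which contains $(x_1,(P_b)_b)$. It
contains the points $(x_1,(\gamma_aP_b)_b)$. It also contains the points
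$x_i'=(x_i,(P_b)_b)$, and they form a generic sequence in it. For large $i$ we
have $y\equiv y_i\bmod\fp^r$, so each $P_b$ is Galois-invariant for $B_i$.
Hence \eqref{eq:orbit} holds for $x_i'$ too.

The $\Omega$-translates of our component of $\sM(\IC)$ have preimage
\[
\Gamma^+\backslash\big(\IB\times\Omega\times(\fp^{-r}\Lambda/\Lambda)^R\big)
\subseteq\sM'(\IC).
\]
By \eqref{eq:eta}, applying $P\mapsto\eta_P$ to the $b$-th entry of the tuple
defines an $\Omega$-invariant holomorphic one-form $\eta^{(b)}$ on this space.
Extend it by zero to the other components. As \eqref{eq:matrix} is invertible,
the restrictions of $\eta^{(1)},\dots,\eta^{(R)}$ to $W'$ are linearly
independent.

Let $J$ be the product of the Albanese varieties of smooth compactifications of
the components of $\sM'_{\bar K}$. Let $\alpha_0:\sM'\to J$ send each component
to its own factor by an Albanese map. Both are defined over a number field
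$K'\supseteq K$. By Lemma~\ref{lem:extend}, each $\eta^{(b)}$ is the pullback
under $\alpha_0$ of an invariant form on $J$. Being $\Omega$-invariant, it is
also such a pullback under
\[
\alpha=\sum_{\gamma\in\Omega}\alpha_0\circ\gamma .
\]
The map $\alpha$ is $\Omega$-invariant, so \eqref{eq:orbit} gives
$\alpha(x_i')\in J(K')$ for large $i$.

Faltings' theorem \cite{Fal94} says that a geometrically irreducible closed
subvariety of an abelian variety over a number field, with a Zariski dense set
of rational points, is a translate of an abelian subvariety. It applies to the
closure of $\alpha(W')$, which has dimension at most $m$. The invariant forms
on $J$ therefore restrict on $W'$ to a space of dimension at most $m$. But we
have found $m+1$ independent ones.
\end{proof}

\section{The Hom theorem}

Let $A/K$ be admissible of dimension $n+1$. For a prime $\ell$ write
$\sO_\ell$, $\Lambda_\ell$ and $V_\ell$ for the tensor products of $\sO$,
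$\Lambda_A$ and $V_A$ with $\IZ_\ell$. Call $\theta\in V_\ell$ \emph{gluable}
if
\begin{equation}\label{eq:gluable}
\sigma\theta-\theta\in3D\Lambda_\ell\quad\text{and}\quad
h(\sigma\theta-\theta,\theta)\in3D\sO_\ell\qquad\text{for all }\sigma\in\Gal_K.
\end{equation}

\begin{proposition}\label{prop:glue}
There is an integer $c_2\ge1$, depending only on $K$, $E$ and $n$, which kills
the class in $\rT(A)$ of every gluable vector.
\end{proposition}

\begin{proof}
The standard hermitian lattice $\sO_\ell^3$ contains isotropic vectors
$e_+,e_-$ with $h(e_+,e_-)=1$. Indeed, such a pair exists over the residue
ring, and it lifts because $D$ is odd. For $x\in V_\ell$ and
$a\in F\tensor\IQ_\ell$ with $a+\bar a=-h(x,x)$, let $u_{x,a}$ be the Eichler
transformation of $V_\ell\oplus(F\tensor\IQ_\ell)^3$ given by
\[
e_+\mapsto e_+,\qquad e_-\mapsto e_-+x+ae_+,\qquad
v\mapsto v-h(v,x)e_+\quad(v\perp e_+,e_-).
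\]
It is an isometry, and $u_{x,a}u_{x',a'}=u_{x+x',\,a+a'-h(x',x)}$.

Let $\theta$ be gluable and put $u=u_{\theta,-h(\theta,\theta)/2}$. Let
$\Gal_K$ act trivially on $\sO_\ell^3$. With $\lambda=\sigma\theta-\theta$, the
composition law gives
\[
u^{-1}\sigma u=u_{\lambda,\,h(\lambda,\theta)}\,\sigma .
\]
By \eqref{eq:gluable}, the first factor on the right preserves
$\Lambda_\ell\oplus\sO_\ell^3$ and is the identity modulo $3D$. So the
unimodular lattice $\Lambda'_\ell=u(\Lambda_\ell\oplus\sO_\ell^3)$ is
Galois-stable. Replacing $\Lambda_A\oplus\sO^3$ by $\Lambda'_\ell$ at $\ell$
gives an abelian variety $B/K$ of Picard type, isogenous to $A\times E^3$.
Moreover $\Lambda_B/3D\simeq(\Lambda_A\oplus\sO^3)/3D$ as hermitian Galois
modules, so $\varepsilon$ is trivial for $B$. Since
$u^{-1}v=v+h(v,\theta)e_+$ for $v\in V_\ell$, we also have
\begin{equation}\label{eq:intersection}
\Lambda'_\ell\cap V_\ell\subseteq\Lambda_\ell .
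\end{equation}

Let us check that $B^\circ\not\subseteq\Theta_B$. Let $A',E'\subseteq B$ be the
abelian subvarieties defined by $V_A$ and $F^3$. Under the isogeny
$\pi:A'\times E'\to B$, the bundle $\sO(\Theta_B)$ pulls back to a product
$\sL_1\boxtimes\sL_2$. The pullback of its section is a nonzero tensor in
$H^0(\sL_1)\tensor H^0(\sL_2)$, whose contractions span a nonzero subspace of
$H^0(\sL_1)$. As $B$ is principally polarized, $\ker\pi$ projects onto the
kernel of the polarization $\sL_1$. The subspace is therefore stable under the
theta group of $\sL_1$, which acts irreducibly. So it is all of $H^0(\sL_1)$.

By \eqref{eq:intersection} there is an isogeny $A'\to A$ inducing the identity
on $V_A$. It pulls $\sO(\Theta_A)$ back to $\sL_1$, because the hermitian forms
and the semicharacters agree. Let $A''\subseteq A'$ be the abelian subvariety
mapping onto $A^\circ$. Then $B^\circ=\pi(A''\times E')$. If this were
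contained in $\Theta_B$, every section of $\sL_1$ would vanish on $A''$, and we
would get $A^\circ\subseteq\Theta_A$. Hence $B$ is admissible.

Apply Theorem~\ref{thm:degree} with $m=n+3$. By Hadamard's inequality, the
discriminant of $M=L_B^{\Gal_K}$ is bounded. So some fixed integer $c_2$ kills
$M^*/M$. Let $\mathrm{pr}$ be the orthogonal projection onto $M^\perp$. Then
$c_2\,\mathrm{pr}(\Lambda'_\ell)\subseteq\Lambda'_\ell$. Since
$M\tensor\IQ=(L_A^{\Gal_K}\tensor\IQ)\oplus F^3$, we have
$\mathrm{pr}(ue_-)=\mathrm{pr}(\theta)\in V_\ell$. By \eqref{eq:intersection},
$c_2\,\mathrm{pr}(\theta)\in\Lambda_\ell$. On the other hand,
$\theta-\mathrm{pr}(\theta)\in L_A^{\Gal_K}\tensor\IQ_\ell$. So $c_2\theta$ is
zero in $\rT(A)$.
\end{proof}

It remains to produce gluable vectors. The only delicate case is that of a
class of inert prime order.

\begin{proposition}\label{prop:inert}
There is a constant $c_3$, depending only on $F$, $K$ and $n$, with the
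following property. If $\ell>c_3$ is inert in $F$ and prime to $t(A)$, and
$x\in\Lambda_\ell$ is nonzero and Galois-invariant modulo $\ell$, then $x/\ell$
is gluable.
\end{proposition}

\begin{proof}
Take $c_3$ larger than $6D$, than the class number of $K$, and than
$1+[K_A:\IQ]$ for every $A$ of dimension $n+1$. Put $q=\ell^2$. The map
\[
\kappa:\Gal_K\to\sO/\ell=\IF_q,\qquad
\kappa(\sigma)=h(\sigma x-x,x)/\ell,
\]
is a homomorphism, and $x/\ell$ is gluable exactly when $\kappa=0$. By class
field theory and the choice of $c_3$, it suffices to show that $\kappa$ is
trivial on the inertia group of every finite place $w$ of $K_A$. At $w$, the
variety $A$ is semistable and $E$ has good reduction.

\smallskip
\emph{The case $w\nmid\ell$.}
Inertia acts on $\Lambda_\ell$ through the group topologically generated by an
isometry $1+U$ with $U^2=0$. In particular $U$ is skew-adjoint. The torsion
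subgroup of $\mathrm{coker}\,U$ is the $\ell$-part of the component group
\cite[Exp.~IX, \S11]{SGA7}, so it is zero. As $Ux\in\ell\Lambda_\ell$, we can
write $Ux=\ell Ux'$ with $x'\in\Lambda_\ell$. Then
$h(Ux,x)=-\ell h(x',Ux)\equiv0\bmod\ell^2$, as required.

\smallskip
\emph{The case $w\mid\ell$.}
Let $\mathcal R$ be the completed strict henselization at $w$. Its absolute
ramification index is less than $\ell-1$. Over $\mathcal R$, the formal group
of $E$ is a Lubin--Tate group for $\sO_\ell$. Thus
$E[\ell]=\mathrm{Spec}\,\mathcal R[X]/(X^q+\ell X)$, with $\IF_q^\times$ acting
on $X$ through the Teichm\"uller character.

Choose $a\in\sO_\ell$ with $a\bar a\equiv-h(x,x)\bmod\ell$, and put
$\tilde x=(x,a)$. Define
\[
\Lambda_+=(\Lambda_\ell\oplus\sO_\ell)+\sO_\ell\,\tilde x/\ell,\qquad
\Lambda_-=\{v\in\Lambda_\ell\oplus\sO_\ell:h(v,\tilde x)\equiv0\bmod\ell\}.
\]
The quotient $\Lambda_+/\Lambda_-$ is killed by $\ell$. It is the extension of
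the trivial module $\IF_q$ by itself with class $\kappa$. Tensoring over
$\sO_\ell$ with $T_\ell E$, we get lattices
$T_-\subseteq T_+\subseteq V_\ell(A\times E)$ such that $T_+/T_-$ is an
extension of $E[\ell]$ by $E[\ell]$. It suffices to show that $T_+/T_-$ is
tamely ramified at $w$, because $\kappa$ has order dividing $\ell$.

By semistability there is an $\sO$-stable subspace
$V^f\subseteq V_\ell(A\times E)$ which comes from an $\ell$-divisible group
over $\mathcal R$, with inertia acting trivially on the quotient
\cite[Exp.~IX]{SGA7}. The inertia module $E[\ell]$ has no trivial constituent.
Hence $T_+/T_-=(T_+\cap V^f)/(T_-\cap V^f)$. Taking schematic closures, we see
that it is the generic fiber of a finite flat $\IF_q$-module scheme $\sG$ over
$\mathcal R$. Finite flat models are unique when the ramification index is less
than $\ell-1$ \cite[Thm.~3.3.3]{Ray74}. So $\sG$ is an extension of $E[\ell]$
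by $E[\ell]$ over $\mathcal R$.

Let $X_1$ be the pullback of the coordinate on the quotient. Let $X_2$ be a
lift of the coordinate on the subgroup, chosen in the Teichm\"uller eigenspace.
By Nakayama's lemma the monomials $X_1^iX_2^j$ with $0\le i,j<q$ form a basis
of the coordinate ring of $\sG$. Comparing eigenspaces, and then setting
$X_1=0$, shows that the ring is presented by relations
\[
X_1^q+\ell X_1=0,\qquad
X_2^q+\ell X_2+bX_1+\sum_{0<j<q}b_jX_1^{q-j}X_2^j=0
\qquad(b,b_j\in\mathcal R).
\]
The module of invariant differentials is killed by $\ell$, which forces
$\ell\mid b$.

Let $\varpi^{q-1}=-\ell$, and consider the fiber $X_1=\varpi$. On it,
$X_2/\varpi$ satisfies a monic equation of degree $q$ over
$\mathcal R[\varpi]$. Two distinct points of the fiber differ by a nonzero
point of the subgroup $E[\ell]$. Since $\sG$ is connected, their
$X_2$-coordinates differ by $\varpi$ times a unit. So the equation has
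separable reduction. By Hensel's lemma the whole fiber is defined over the tame
extension generated by $\varpi$. The fiber generates $T_+/T_-$ over $\IF_q$,
and we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} we may assume that $A$ is admissible. Consider an
element of $\rT(A)$ of order $\ell^k$. The group $L_A^{\Gal_K}\tensor\IQ/\IZ$
is divisible, so the element has a lift of the same order. Write this lift as
$x/\ell^k$, with $x\in\Lambda_\ell$ Galois-invariant modulo $\ell^k$.

Suppose that $\ell\sO=\fl\bar\fl$ is split. The form $h$ vanishes identically
on each of the two Galois-stable summands $V_A\tensor_FF_\fl$ and
$V_A\tensor_FF_{\bar\fl}$ of $V_\ell$. So both components of $3Dx/\ell^k$ are
gluable. By Proposition~\ref{prop:glue}, $\ell^k$ divides $3Dc_2$.

For arbitrary $\ell$, the vector $x/\ell^j$ is gluable whenever
$0\le 2j\le k-v_\ell(3D)$. Its class has order $\ell^j$, so $\ell^j\mid c_2$.
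Therefore
\[
k\le2v_\ell(c_2)+v_\ell(3D)+1 .
\]

Finally, let $\ell>c_3$ be inert and prime to $c_2\,t(A)$. By
Propositions~\ref{prop:glue} and~\ref{prop:inert}, $\rT(A)$ has no element of
order $\ell$. Altogether $\rT(A)$ is killed by $c\cdot t(A)$, where
$c=3Dc_2^3\prod_{\ell\le c_3}\ell$.
\end{proof}

\appendix
\section{Brauer groups of K3 surfaces}

Here $F=\IQ(\zeta)$ with $\zeta=\be(1/3)$, and $E$ is the curve $y^2=x^3+1$, on
which $\zeta$ acts by $x\mapsto\zeta x$. Let $C_f$ be the genus four curve
$s^3=f(t)$, on which $\zeta$ acts by $s\mapsto\zeta s$. Its holomorphic
differentials are spanned by $t^j\,dt/s^2$ for $j=0,1,2$, and $dt/s$. So $J_f$
is of Picard type with $n=3$. The map $(x,y,s,t)\mapsto(s^2x,f(t)y,t)$
identifies $X_f$ birationally with the quotient of $E\times C_f$ by the
diagonal action of $\zeta$.

\begin{lemma}\label{lem:K3adm}
There is a number field $K_0\supseteq F$ such that $J_f$ is admissible over $K$
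whenever $K\supseteq K_0$, $\mathrm{disc}(f)\in K^{\times6}$, and $L_{J_f}$ has
$\sO$-rank at most two.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the space of binary sextic forms with nonzero discriminant,
over $F$. The family of Jacobians makes $\varepsilon$ a character of
$\pi_1(\mathcal U)$. It has order dividing six, since $(\sO/3)^\times$ has
order six. The discriminant is an irreducible polynomial, so
$H_1(\mathcal U(\IC),\IZ)=\IZ$, detected by its winding number. Hence
$\varepsilon$ is geometrically trivial on the geometrically connected cover
$w^6=\mathrm{disc}(f)$. On this cover it comes from a character of $\Gal_F$.
Take $K_0$ to be the field which that character cuts out.

The rank hypothesis gives $\dim J_f^\circ\ge2$. The theta divisor of a genus
four Jacobian has singular locus of dimension at most one. On its smooth locus
the Gauss map has finite fibers, since it sends an effective divisor of degree
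three to the canonical divisor containing it. Suppose that
$J_f^\circ\subseteq\Theta_{J_f}$. The Gauss map then sends a dense open subset
of $J_f^\circ$ to the space of hyperplanes containing $\Lie\,J_f^\circ$. That
space has dimension at most one, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K3}]
Write $X=X_f$ and $\bar X=X_{\bar K}$. The kernel of
$\Br(X)/\Br(K)\to\Br(\bar X)$ embeds in $H^1(K,\mathrm{Pic}\,\bar X)$. This
group has absolutely bounded order, as $\mathrm{Pic}\,\bar X$ is free of rank
at most $20$. Finite subgroups of $\Br(\bar X)$ have at most $22$ generators.
So it suffices to bound the exponent of the image of $\Br(X)$ in $\Br(\bar X)$.
By Lemma~\ref{lem:reduction}(i) we may assume that $K\supseteq K_0$.

If $L_{J_f}$ has rank three, then $\bar X$ has Picard number $20$ and is of CM
type. Orr and Skorobogatov \cite{OS18} proved that $\Br(\bar X)^{\Gal_K}$ has
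order bounded in terms of $[K:\IQ]$ for all K3 surfaces of CM type. So we may
assume that the rank is at most two. Then $J_f$ is admissible by
Lemma~\ref{lem:K3adm}, and Theorem~\ref{thm:main} applies with some constant
$c$.

Let $\alpha\in\Br(X)$ be killed by $N$. Its pullback $\alpha'$ along the
dominant rational map $Y=E\times C_f\dashrightarrow X$ is an unramified
$\zeta$-invariant class. Lift $\alpha'$ to $H^2(Y,\mu_N)$, and add up the three
translates of the lift under $\zeta$. This gives a $\zeta$-invariant lift of
$3\alpha'$. Over $\bar K$, its middle K\"unneth component is an $\sO$-linear
Galois-equivariant map $E[N]\to J_f[N]$, and the other two components are
classes of divisors. By Theorem~\ref{thm:main}, the class $3c\,t(J_f)\alpha'$
vanishes in $\Br(Y_{\bar K})$. The rational map has degree three, so
corestriction shows that $9c\,t(J_f)\alpha$ vanishes in $\Br(\bar X)$.
\end{proof}

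\end{document}
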